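\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Exponential Cancellation in Circulant Determinants\\ with More Than Three Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $n\times n$ circulant with a different variable on each of $r$ diagonals, whose positions generate $\Z_n$. If $r\le3$, or if the positions form a parallelogram, no two terms of its determinant cancel. We prove that in every other case almost all of them do: the sum of the absolute values of the coefficients is at most $r^{-cn}$ times the number of terms, for an absolute constant $c>0$. This is best possible apart from the value of $c$, and it holds over every finite abelian group. We also show that four diagonals suffice to make a monomial disappear altogether whenever $n$ is not a prime power.
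\end{abstract}

\section{Introduction and statement of results}

Loehr, Warrington and Wilf \cite{lww}, prompted by D'Angelo's work on invariant CR mappings, studied the circulant determinant whose nonzero diagonals are in positions $0,1,q$. They proved that permutations contributing to the same monomial have the same sign, and that every monomial allowed by the obvious congruence appears. Our subject is what happens when there are more diagonals.

Let $G$ be an abelian group of order $n$, let $S\subseteq G$ have $r\ge1$ elements, and put
\[\Phi=\det(x_{h-g})_{g,h\in G},\]
where $x_s$ is a variable for $s\in S$ and is $0$ otherwise. The terms of $\Phi$ correspond to the \emph{$S$-permutations}: the bijections $\sigma$ of $G$ whose \emph{steps} $\sigma(g)-g$ all lie in $S$. Let $\Pi$ be their number, and write $\|f\|$ for the sum of the absolute values of the coefficients of a polynomial $f$. The fraction of the terms that survive cancellation is
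\[\rho(G,S)=\|\Phi\|/\Pi .\]
For example, if $G=S=\Z_5$, then $x_0x_1x_2x_3x_4$ has coefficient $-5$ in the determinant and $15$ in the permanent. Nothing else cancels, so $\rho=110/120$. Three questions arise.
\begin{enumerate}
\item\label{q1} For which $S$ is $\rho=1$?
\item\label{q2} When $\rho<1$, how much cancels?
\item\label{q3} For which $r$ and $n$ is it certain that no monomial cancels completely?
\end{enumerate}

Questions \ref{q1} and \ref{q3} were raised by De Poi, Mezzetti, Micha{\l}ek, Mir\'o-Roig and Nevo \cite{dp}. They extended the theorem of \cite{lww} to all generating triples in $\Z_n$, as did Grundmeier, Linsuain and Whitaker \cite{glw}. Question \ref{q1} has recently been answered by Anwar \cite{an}, who classifies the supports for which the permanent is the coefficientwise absolute value of the determinant.

A single cancelling pair among exponentially many terms already gives $\rho<1$, so a classification leaves Question \ref{q2} open. Our main result answers it. Call $S$ a \emph{parallelogram} if it has four elements and they can be named so that $a+d=b+c$. Let $H$ be the subgroup generated by $S-S$, and let $k$ be its index.

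\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ such that the following holds for all $G$ and $S$.
\begin{enumerate}
\item[(a)] If $r\le3$ or $S$ is a parallelogram, then $\rho(G,S)=1$ when $k=1$, and $\rho(G,S)\ge2^{-k}$ in general.
\item[(b)] In every other case,
\[r^{-n}\le\rho(G,S)\le r^{-cn}.\]
\end{enumerate}
\end{theorem}

The new assertion is the upper bound in (b), whose proof is completed in Section \ref{sec:count}. We make no claim to part (a), which comes from Kasteleyn's argument on the torus \cite{kas}, or to the bare inequality $\rho<1$; see \cite{an}. We include short proofs of both.

Regarding Question \ref{q3}, call a monomial $\prod x_s^{m_s}$ \emph{admissible} if $\sum m_s=n$ and $\sum m_ss=0$. By a theorem of M.~Hall \cite{hall}, these are exactly the monomials of the permanent. For $G=\Z_n$, Thomas \cite{th} proved that they all appear in $\Phi$ when $n$ is a prime power. For other $n$, Colarte, Mezzetti, Mir\'o-Roig and Salat \cite{cmms} found a missing monomial in at most five variables, and \cite{dp} records one in four variables for $n=6$. In Section \ref{sec:van} we show that four always suffice, which gives the following.

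\begin{theorem}\label{th:van}
Let $1\le r\le n$. Every admissible monomial appears in $\Phi$, for every $r$-element set $S\subseteq\Z_n$ with $k=1$, if and only if $r\le3$ or $n$ is a prime power.
\end{theorem}

Codenotti and Resta \cite{cr} expressed a three-line permanent as a combination of four determinants with coefficients $\pm\frac12$. Since $|\Phi(z)|\le\|\Phi\|$ when the coordinates of $z$ have modulus $1$, Theorem \ref{th:main} limits formulas of that kind.

\begin{corollary}
Let $S$ be as in Theorem \ref{th:main}(b). If $\Pi=\sum_j\lambda_j\Phi(z_j)$, where all coordinates of the points $z_j$ have modulus $1$, then $\sum_j|\lambda_j|\ge r^{cn}$.
\end{corollary}

\begin{remark}
Our proof uses compactness when $r$ is $4$, $5$ or $6$, and it gives no numerical value for $c$. As $r\to\infty$ the best value tends to $1/2$. Indeed, $\rho\le(2e/\sqrt r)^n$ by Lemma \ref{lem:many}, while for $G=S=\Z_n$ with $n$ odd, the values $x_s=e^{2\pi is^2/n}$ give $|\Phi|=n^{n/2}$, so that $\rho\ge n^{-n/2}$. We also do not determine which monomials vanish for an individual $S$.
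\end{remark}

\section{Circulant matrices}\label{sec:circ}

Translating $S$ changes $\Phi$ only by a sign and a renaming of the variables, so we may put any element of $S$ at $0$. The matrix then splits into $k$ equal blocks, one for each coset of $H$. Thus $\Phi=\Phi_H^k$ and $\Pi=\Pi_H^k$, and
\begin{equation}\label{eq:index}
\rho(G,S)\le\rho(H,S)^k.
\end{equation}
The lower bound in Theorem \ref{th:main}(b) follows from $\|\Phi\|\ge1$ and $\Pi\le r^n$.

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
The case $r\le2$ is immediate, so let $S$ be $\{0,u,v\}$ or $\{0,u,v,u+v\}$. Then $H=\Z^2/L$, where $L=\{(i,j):iu+jv=0\}$. Draw the steps $u,v,u+v$ as the segments $(1,0),(0,1),(1,1)$ on the torus $\R^2/L$. These segments do not cross, so the nontrivial cycles of an $S$-permutation $\sigma$ of $H$ are disjoint simple closed curves. Their homology classes are nonzero and have nonnegative coordinates. Hence they are all equal to one primitive vector of $L$.

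The total class $\ell\in L$ is determined by the monomial of $\sigma$, and it determines the number of nontrivial cycles. That number is even exactly when $\ell\in2L$. So the sign of $\sigma$ is $(-1)^{|H|-m_0}q(\ell)$, where $m_0$ counts the fixed points and $q$ is $1$ on $2L$ and $-1$ elsewhere. This proves $\rho(H,S)=1$.

Now $q=\frac12(\chi_1+\chi_2+\chi_3-1)$, where the $\chi_i$ are the nontrivial characters of $L/2L$. Each extends to a unitary character of $\Z^2$. Therefore $\Pi_H=\sum_\sigma q(\ell)^2$ is a combination, with coefficients $\pm\frac12$, of four values of $\Phi_H$ at points with coordinates of modulus $1$. One of these values has modulus at least $\Pi_H/2$, whence $\|\Phi\|\ge(\Pi_H/2)^k$.
\end{proof}

Schrijver \cite{sch} proved that an $r$-regular bipartite graph on $2n$ vertices has at least $\beta_r^n$ perfect matchings, where $\beta_r=(r-1)^{r-1}/r^{r-2}$. Thus $\Pi\ge\beta_r^n$. We will use
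\[\beta_4=1.6875,\quad\beta_5=2.048,\quad\beta_6>2.41,\quad\beta_7>2.77,\quad\beta_r>r/e.\]
In particular $\beta_r>\sqrt r$ for $r\ge7$.

\begin{lemma}\label{lem:many}
$\rho(G,S)\le\min\{2^n,(n+1)^{r/2}\}\,(\sqrt r/\beta_r)^n$.
\end{lemma}
\begin{proof}
By Hadamard's inequality, $|\Phi|\le r^{n/2}$ when the variables have modulus $1$. By Parseval's identity, the squares of the coefficients sum to at most $r^n$. There are at most $\binom{n+r-1}{r-1}\le\min\{4^n,(n+1)^r\}$ coefficients, and we apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Construction of opposite permutations}\label{sec:opp}

We will need infinite groups as well. In this section $\Gamma$ is an abelian group generated by $S-S$, with $S$ finite. Two $S$-permutations $\sigma,\sigma'$ are \emph{finite modifications} of each other if they differ on a finite set. They are \emph{opposite} if, in addition, they have the same multiset of steps on that set and $\sigma^{-1}\sigma'$ is odd. We call $\sigma$ \emph{coherent} if no two of its finite modifications are opposite. In a finite group, $\rho<1$ means that an opposite pair exists.

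\begin{exmp}\label{ex:three}
Let $S$ contain a subgroup $K=\{0,u,-u\}$ of order $3$, and take three cosets of $K$. Translating them by $0,u,-u$ respectively is an even permutation. Making one transposition in each is an odd one. Both use each step three times.
\end{exmp}

Call $S$ \emph{exceptional} if it lies in the union of two cosets of a subgroup of order $3$. If $S$ has four elements and is not a parallelogram, this means that it contains such a coset. The proof of the next lemma is Hamidoune's method of atoms \cite{ham}.

\begin{lemma}\label{lem:iso}
Let $S$ have four elements and be neither a parallelogram nor exceptional.
\begin{enumerate}
\item[(i)] No nonzero element is a difference of two elements of $S$ in three ways.
\item[(ii)] If $X$ is finite, $|X|\ge2$ and $|\Gamma\setminus(X+S)|\ge2$, then $|X+S|\ge|X|+4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two disjoint pairs with the same difference form a parallelogram. Three ordered pairs with the same difference, no two of them disjoint, form a coset of order $3$. This proves (i).

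For (ii) we may assume that $\Gamma$ is finite, by passing to a sufficiently large finite quotient. Call $(X,Y)$ \emph{separated} if $|X|,|Y|\ge2$ and $Y$ is disjoint from $X+S$. Suppose (ii) fails. Choose a separated pair with $|X|+|Y|$ as large as possible and, subject to this, with $|X|$ least. Then $|X+S|\le|X|+3$. Also $|X|\le|Y|$, since $(-Y,-X)$ is separated.

Let $(X',Y')$ be a translate of $(X,Y)$ with $|X\cap X'|\ge2$. The pair $(X\cap X',Y\cup Y')$ is separated, so $|X\cup X'|+|Y\cap Y'|\ge|X|+|Y|$, and hence $|Y\cap Y'|\ge2$. Thus $(X\cup X',Y\cap Y')$ is separated too, and both new pairs attain the maximum. It follows that $X'=X$.

If the stabilizer $K$ of $X$ is nontrivial, this shows that $X$ is a single coset of $K$. As $K\ne\Gamma$, the set $S$ meets at least two cosets of $K$. From $|X+S|\le|K|+3$ we see that it meets exactly two and that $|K|\le3$. Then $S$ is a parallelogram or exceptional, a contradiction.

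So distinct translates of $X$ share at most one point, and $|X|+3\ge|X+S|\ge4|X|-6$. If $|X|=2$, then (i) gives $|X+S|\ge6$, which is too large. Hence $|X|=3$, $|X+S|=6$, and any two of the sets $X+s$ meet. The twelve nonzero differences of $S$ therefore lie among the six nonzero differences of $X$. These six are distinct, so none has order $2$, and by (i) each occurs twice in $S$. The two occurrences form a three-term progression.

We obtain three progressions that partition the six pairs from $S$. Their midpoints must be distinct. Put the fourth point of $S$ at $0$. It lies in three pairs, so it is an endpoint of each progression. Then doubling permutes the midpoints cyclically, which gives $|\Gamma|=7$. But $|\Gamma|\ge|X+S|+|Y|\ge9$.
\end{proof}

Now let $Q=\{a,b,c,d\}\subseteq S$ have four elements and not be a parallelogram. Put
\[A=\{a+b,\ b+c,\ c+d,\ d+a\},\qquad B=(a+b+c+d)-Q.\]
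Each of these sets has four elements. Taken in the order listed, the points of $A$ are carried onto $B$ by the steps $c,d,a,b$, and also by the steps $d,a,b,c$. These two bijections differ by a $4$-cycle. Thus an $S$-permutation that maps $A$ onto $B$ is not coherent. Note also that
\begin{equation}\label{eq:two}
|B\cap(A+s)|\ge2\qquad(s\in Q).
\end{equation}
Given $\sigma$, define the \emph{defect} of a set $X$ to be $D(X)=|(X+S)\setminus\sigma(X)|$.

\begin{lemma}\label{lem:hall}
If $\sigma$ is coherent, there is a nonempty set $X$, disjoint from $A$, with $D(X)<|B\cap(X+S)|$.
\end{lemma}
\begin{proof}
Consider the injections $\tau$ from subsets of $\Gamma\setminus A$ into $\Gamma\setminus B$ that have steps in $S$ and agree with $\sigma$ outside a finite set. Such a $\tau$ misses equally many points, say $j$, of $\Gamma\setminus A$ and of $\Gamma\setminus B$. Choose $\tau$ with $j$ least. By coherence, $j\ge1$.

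Let $X$ be the set of points reachable from the $j$ missed points of $\Gamma\setminus A$ by moves $x\mapsto\tau^{-1}(x+s)$. There is no augmenting path, so $\tau$ maps $X$, less those $j$ points, onto $(X+S)\setminus B$. Since $\sigma$ is defined on all of $X$ and differs from $\tau$ in finitely many places, $D(X)=|B\cap(X+S)|-j$.
\end{proof}

\begin{lemma}\label{lem:inf}
Suppose that $S$ is not exceptional, and that either $S=Q$ and the elements $2s$ are not all equal, or $|S|\ge5$ and $\Gamma$ is infinite. The elements of $Q$ can be named so that every set $X$ as in Lemma \ref{lem:hall} is infinite and has infinite complement.
\end{lemma}
\begin{proof}
Put $Y=\Gamma\setminus((X+S)\cup B)$. If $X$ is finite, the inequality of Lemma \ref{lem:hall} gives
\begin{equation}\label{eq:X}
|(X+S)\cup B|\le|X|+3.
\end{equation}
If $X$ has finite complement, it gives
\begin{equation}\label{eq:Y}
|(Y-S)\cup A|\le|\Gamma\setminus X|=|\Gamma\setminus\sigma(X)|\le|Y|+3,
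\end{equation}
and in particular $Y$ is nonempty.

Let $|S|\ge5$, and let $Z$ be $X$ or $-Y$, whichever is finite. Kneser's theorem \cite{tv} says that $|Z+S|\ge|Z+K|+|S+K|-|K|$, where $K$ is the stabilizer of $Z+S$. Thus $|S+K|\le|K|+3$. Since $K$ is finite, $S$ meets at least two of its cosets. This is possible only if $|K|=3$ and $S$ is exceptional.

Let $S=Q$. By Lemma \ref{lem:iso}(i) there is at most one $z$ with $S=z-S$. If there is one, the involution $s\mapsto z-s$ is not the identity, and we name the elements so that $c+d=z$. By Lemma \ref{lem:iso}(ii), either \eqref{eq:X} holds with $X=\{x\}$ or \eqref{eq:Y} holds with $Y=\{y\}$. In the first case $x+S=B$, so $z=a+b+c+d-x$ and $x=a+b\in A$, a contradiction. In the second case $y-S=A$, which is impossible because $A$ is a parallelogram.
\end{proof}

\begin{lemma}\label{lem:finite}
In the situation of Theorem \ref{th:main}(b), $\rho(G,S)<1$.
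\end{lemma}
\begin{proof}
We may replace $S$ by a subset containing $0$, and $G$ by the subgroup it generates, since opposite permutations can be extended by the identity.

Suppose first that $S$ has four elements and is not a parallelogram. Lemmas \ref{lem:hall} and \ref{lem:inf} settle all but two cases. If the elements $2s$ are all equal, then $S=\{0,u,v,w\}$ with $u,v,w$ a basis of $\Z_2^3$. The permutations $(0,u,u+v,v)$ and $(0,u)(w,w+v)$ are opposite. If $S$ is exceptional, Example \ref{ex:three} applies unless $G=\Z_6$. There $S$ is a translate of $\{0,1,3,5\}$, and $(0,3)(1,2)$ and $(0,1,4,3)$ are opposite.

It remains to treat five points, any four of which form a parallelogram. They can be written as $0,a,b,d,-d$ with $d=b-a$. Since $\{0,a,d,-d\}$ is a parallelogram, $a=\pm2d$. Likewise $b=\pm2d$, so $d=\pm4d$. If $3d=0$ the points are not distinct. Hence they form the group $\Z_5$, where $g\mapsto2g$ and $g\mapsto-g$ are opposite.
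\end{proof}

\section{Passage to an infinite group}\label{sec:limit}

For $r\ge1000$, Lemma \ref{lem:many} gives $\rho\le r^{-n/4}$. So it is enough to find a constant for each fixed $r$. For $r\ge7$ this is done by Lemmas \ref{lem:many} and \ref{lem:finite}.

From now on $r$ is $4$, $5$ or $6$, and we suppose that no constant works. By \eqref{eq:index} there are pairs $(G_i,S_i)$ as in (b), with $k=1$ and $|G_i|=n_i$, such that
\begin{equation}\label{eq:bad}
\rho(G_i,S_i)^{1/n_i}\to1.
\end{equation}
By Lemma \ref{lem:finite}, $n_i\to\infty$.

Write $G_i=\Z^{r-1}/L_i$, with $S_i$ the image of $0$ and the standard basis. Pass to a subsequence along which the membership of each vector in $L_i$ is eventually constant, and let $L$ be the limiting subgroup. It is finitely generated, so $L\subseteq L_i$ for large $i$. Thus $\Gamma=\Z^{r-1}/L$ maps onto $G_i$, and on any fixed finite set this map is eventually injective. The corresponding set $S\subseteq\Gamma$ has $r$ elements and is not a parallelogram. As $\Gamma$ is infinite, we may write
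\[\Gamma=T\times\Z^d,\qquad t=|T|<\infty,\qquad d\ge1.\]
A \emph{box} is the product of $T$ with a cube. Put
\[h=\liminf_i\,n_i^{-1}\log\Pi(G_i,S_i)\ \ge\ \log\beta_r.\]

Record an $S$-permutation of $\Gamma$ by its steps. The coherent ones then form a closed, translation-invariant subset $\Omega$ of $S^\Gamma$. Its \emph{entropy} $h(\Omega)$ is the limit, over growing boxes $\Lambda$, of $|\Lambda|^{-1}$ times the logarithm of the number of restrictions of elements of $\Omega$ to $\Lambda$. It is $-\infty$ if $\Omega$ is empty. The following argument is in the spirit of Kesten's pattern theorem \cite{kes}.

\begin{lemma}\label{lem:box}
If $h(\Omega)<h$, then \eqref{eq:bad} is false.
\end{lemma}
\begin{proof}
A \emph{pattern} on a box $\Lambda$ is an injection $\Lambda\to\Gamma$, with steps in $S$, whose image contains every $y$ with $y-S\subseteq\Lambda$. Call it coherent if no two patterns with the same image as it are opposite. Coherence passes to sub-boxes, and a limit of coherent patterns on boxes that exhaust $\Gamma$ lies in $\Omega$.

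By compactness, the restriction of a coherent pattern to a sub-box of fixed size, far enough from the boundary, extends to an element of $\Omega$. Tiling by such sub-boxes shows that the number $N$ of coherent patterns satisfies $\limsup|\Lambda|^{-1}\log N\le h(\Omega)$. We can therefore fix $\gamma>0$ and $\Lambda$ with
\[2\max(N,1)\le e^{(h-3\gamma)|\Lambda|}.\]

The kernel of $\Gamma\to G_i$ projects to a lattice in $\Z^d$ whose shortest vector tends to infinity. Its Voronoi cell is convex and contains a ball of radius tending to infinity. Filling the cell with cubes of a grid, we obtain $m$ disjoint copies of $\Lambda$ in $G_i$, with $m|\Lambda|=(1-o(1))n_i$. On each copy, an $S_i$-permutation lifts to a pattern.

Group the permutations according to their values outside the copies and the image of each copy. The terms in one group add up to a signed monomial times a product of $m$ minors. A minor has at most $r^{|\Lambda|}$ terms. If its patterns are not coherent, its norm is at most $1-\eta$ times its number of terms, where $\eta=r^{-|\Lambda|}$. With $\varepsilon=\gamma/\log r$, it follows that
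\[\|\Phi\|\le(1-\eta)^{\varepsilon m}\,\Pi+E,\]
where $E$ counts the permutations that are incoherent on fewer than $\varepsilon m$ copies. For large $i$,
\[E\le2^m\max(N,1)^m\,r^{\varepsilon m|\Lambda|+o(n_i)}\le e^{(h-2\gamma+o(1))n_i}\le e^{-\gamma n_i}\,\Pi.\]
So $\rho(G_i,S_i)$ is exponentially small in $n_i$.
\end{proof}

It remains to prove that $h(\Omega)<h$, and we may assume that $\Omega$ is nonempty. By the variational principle for $\Z^d$-actions \cite{kel}, there is an ergodic probability measure $\mu$ on $\Omega$ whose entropy per point of $\Gamma$ is $h(\Omega)$. Consequently, to bound $h(\Omega)$ it is enough to count the patterns that have positive probability. Let $p_s$ be the expected frequency of the step $s$ under $\mu$.

\section{Structure of coherent permutations}\label{sec:struct}

Throughout this section we assume that every $p_s$ is positive. The first lemma plays the part of the patching theorem of Chandgotia, Sheffield and Wolfram \cite{csw} for dimers in $\Z^3$, which also combines Hall's condition with the ergodic theorem. Consider the connected graph on $\Gamma$ in which $x$ is joined to the points of $x+S-S$.

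\begin{lemma}\label{lem:ends}
For almost every $\sigma$, every set $X$ of finite defect is joined to its complement by only finitely many edges.
\end{lemma}
\begin{proof}
Let $|x|$ be the maximum norm of the $\Z^d$-coordinate of $x$, let $\Lambda_R=\{x:|x|\le R\}$, and write $s(x)=\sigma(x)-x$. Apply the pointwise ergodic theorem to the dilates of rational rectangles with a corner at the origin, and take differences. This shows that, with $\delta=\frac13\min p_s$, almost every $\sigma$ has the following property. For each $\varepsilon>0$ and all large $R$, every step has frequency at least $\delta$ in each of the boxes $x+\Lambda_{\varepsilon R}$ with $x\in\Lambda_R$.

Fix such a $\sigma$ and a set $X$ of finite defect, and put
\[P(R)=\#\{(x,s)\in(\Lambda_R\setminus X)\times S:\ x+s\in X+S\}.\]
An edge that leaves $X$ gives such a pair at its outer end, so we need only show that $P$ is bounded. Below, $C$ and $J\ge2$ denote constants that do not depend on $R$ or $\varepsilon$.

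Any $g$ is a sum of at most $C(1+|g|)$ elements of $S-S$. Hence
\begin{equation}\label{eq:shift}
\sum_{x\in\Lambda_{4R}}|1_X(x+g)-1_X(x)|\le C(1+|g|)P(JR)\qquad(|g|\le8R).
\end{equation}
Let $\xi$ be $1_X$ minus its mean on $\Lambda_{4R}$. Averaging \eqref{eq:shift} over $g$ gives
\begin{equation}\label{eq:poin}
\sum_{x\in\Lambda_{4R}}|\xi(x)|\le CR\,P(JR).
\end{equation}

Fix a smooth function $\psi:\R^d\to[0,1]$ that is $1$ on $[-2,2]^d$ and $0$ outside $[-3,3]^d$. Put $w(x)=\psi(x/R)$, ignoring the $T$-coordinate, and $\Delta_s(x)=w(x+s)-w(x)$. For an $S$-permutation $\tau$, let
\[W(\tau)=\sum_{y\in(X+S)\setminus\tau(X)}w(y)=\sum_{y\in X+S}w(y)-\sum_{x\in X}w(\tau(x)).\]
Then $W(\sigma)\le D(X)$. We compare $\sigma$ with its translates $\sigma_g(x)=x+s(x+g)$. We have
\[W(\sigma_g)-W(\sigma)=\sum_x1_X(x)\bigl[\Delta_{s(x)}(x)-\Delta_{s(x+g)}(x)\bigr].\]
The bracket sums to zero over $\Gamma$, since $\sigma$ and $\sigma_g$ are bijections. So we may replace $1_X$ by $\xi$. After a shift of the index, the sum becomes
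\[\sum_x\bigl(\xi(x)-\xi(x-g)\bigr)\Delta_{s(x)}(x-g)+\sum_x\xi(x)\bigl(\Delta_{s(x)}(x)-\Delta_{s(x)}(x-g)\bigr).\]
For $|g|\le R/2$ and large $R$, only $x\in\Lambda_{4R}$ contribute. The last factors in the two sums are at most $C/R$ and $C|g|/R^2$ in absolute value. By \eqref{eq:shift} and \eqref{eq:poin},
\[W(\sigma_g)\le D(X)+C\,\frac{1+|g|}{R}\,P(JR).\]

On the other hand, a pair $(x,s)$ counted by $P(R)$ contributes $1$ to $W(\sigma_g)$ whenever $s(x+g)=s$. Averaging over $g\in\Lambda_{\varepsilon R}$, with $\varepsilon\le\frac12$, we get
\[\delta P(R)\le D(X)+C\varepsilon P(JR)\]
for all large $R$. Choose $\varepsilon$ with $C\varepsilon/\delta\le\frac12J^{-d}$ and iterate. Since $P(R)=O(R^d)$, the result is $P(R)\le2D(X)/\delta$.
\end{proof}

Such a set $X$ is finite or has finite complement if $d\ge2$. If $d=1$, it may also differ from a half-line by a finite set.

When $d=1$, let $\pi:\Gamma\to\Z$ be the projection, and call its fibers \emph{layers}. Translate $S$ so that $0\in S$ and $\pi(S)\ge0$. A step $s$ is a \emph{jump} if $\pi(s)>0$. The \emph{flux}
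\[F=\#\{x:\pi(x)<j\le\pi(\sigma(x))\}\]
does not depend on $j$, because $\sigma$ is a bijection. It is almost surely constant, and it is positive because jumps occur. We are free to replace $\pi$ by $-\pi$, translating $S$ again.

\begin{lemma}\label{lem:flux}
We have $d=1$, and $F=1$ for one of the two choices of $\pi$.
\end{lemma}
\begin{proof}
If $S$ is exceptional, then $\Gamma=\Z_3\times\Z$ and $\pi(S)=\{0,1\}$. The two fluxes are positive and sum to $3$, so one of them is $1$. Assume now that $S$ is not exceptional.

Let $\pi$ be the first $\Z$-coordinate, and let $u,v\in S$ be points where it is least and greatest. We claim that some four-element set $Q\subseteq S$ containing $u$ and $v$ is not a parallelogram. This is clear if $r=4$. Otherwise take three more points of $S$. If the claim fails, each pair of them has sum $u+v$ or difference $\pm(v-u)$. At most one pair is of the first kind. So the three points form a progression with difference $v-u$, which contradicts the choice of $u$ and $v$.

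The elements $2s$ are not all equal, as $\Gamma$ is infinite. By Lemmas \ref{lem:hall}, \ref{lem:inf} and \ref{lem:ends}, we conclude that $d=1$ and that, for almost every $\sigma$, the set $X$ of Lemma \ref{lem:hall} differs from a half-line by a finite set. Choose the sign of $\pi$ so that this half-line is $\{\pi\ge0\}$, and let $u\in Q$ minimize $\pi$.

The quantity $D(X)-|(X+S)\setminus(X+u)|$ is unchanged when a point is added to $X$ or removed from it. For the half-line it equals $F$. Since $X$ is disjoint from $A$, \eqref{eq:two} gives $|B\cap(X+u)|\le2$. Therefore
\[F+|(X+S)\setminus(X+u)|=D(X)<|B\cap(X+S)|\le2+|(X+S)\setminus(X+u)|,\]
and $F=1$.
\end{proof}

Make the choice of $\pi$ with $F=1$. Put $S_0=S\cap T$, and let $K$ be the subgroup it generates.

\begin{lemma}\label{lem:layer}
Either $S_0=\{0\}$, or $S_0=\{0,u\}$, where $u$ generates $T$ and every jump $s$ has $\pi(s)=1$.
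\end{lemma}
\begin{proof}
Since $F=1$, each jump begins in the layer where the previous one ended. Such a \emph{visited} layer has an entry point $y$, where a jump lands, and an exit point $x$, where the next begins. All its points other than $x$ take steps in $S_0$. We \emph{complete} these steps to a permutation of the layer by sending $x$ to $y$. This shows that $x-y\in K$. Conversely, any $x,y$ with $x-y\in K$ can occur: take a simple path from $y$ to $x$ with steps in $S_0$, and fix the other points.

We may therefore refill several consecutive visited layers as we please, keeping the same sequence of jump steps, and use the next visited layer to return to the old exit point. This is a finite modification.

To compare signs, write $\sigma=\lambda\tilde\sigma$. Here $\tilde\sigma$ preserves each layer and acts as the completed permutation on the visited ones, and $\lambda$ sends each entry point to the next. A modification as above conjugates $\lambda$ by a permutation of finite support. It thus multiplies $\lambda$ by a commutator, which is even. So relative signs can be read from $\tilde\sigma$.

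Suppose that $S_0$ contains distinct elements $0,u,v$. For $b\ne b'$ in $S_0$, consider two fillings of a layer with entry $y$. In the first, the exit is $y-b$ and all other points take the step $b$. In the second, $y-b$ takes the step $b'$, the exit is $y-2b+b'$, and all other points take the step $b$. Passing from the first to the second replaces one step $b$ by $b'$, adds $b'-b$ to $x-y$, and changes the sign of the completed permutation. Do this in three consecutive visited layers, with $(b,b')=(0,u),(u,v),(v,0)$. The last exit and the multiset of steps are unchanged, and the sign is reversed. This contradicts coherence.

Next let $S_0=\{0,u\}$, and suppose that some coset of $K$ contains no entry point. Then $\sigma$ maps that coset to itself. Take two consecutive visited layers far from it. In one modification, translate the coset by $u$ and use only the step $0$ inside the two layers. In another, fix the coset and cross the two layers by paths of $|K|-1$ steps $u$ and one step $u$, respectively. The last exit and the multiset of steps agree, while the signs are $(-1)^{|K|-1}$ and $(-1)^{|K|}$. This again contradicts coherence.

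Hence $K=T$ and every layer is visited. Every element of $S$ occurs as a step, so each jump has $\pi(s)=1$.
\end{proof}

\section{The number of coherent permutations}\label{sec:count}

We now show that $h(\Omega)<h$. In most cases we prove $h(\Omega)<\log\beta_r$. In the few that remain we improve the lower bound on $h$.

\begin{lemma}\label{lem:zero}
If some $p_s$ is zero, then $h(\Omega)<h$.
\end{lemma}
\begin{proof}
Almost surely all steps lie in $S'=S\setminus\{s\}$. A pattern on a large box $\Lambda$ has $e^{o(|\Lambda|)}$ possible images and multisets of steps. When these are fixed, coherence shows that all the patterns have the same sign. Their number is then the absolute value of a coefficient of a minor of the infinite matrix supported on $S'$.

That coefficient is at most the largest modulus of the minor when the variables have modulus $1$. By the Cauchy--Binet formula, the square of this modulus is at most the Gram determinant of the full rows indexed by $\Lambda$. Each row has squared length $r-1$, so $h(\Omega)\le\log\sqrt{r-1}$. This is less than $\log\beta_r$ for $r=5,6$.

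Let $r=4$, and suppose that some $\delta\ne0$ is a difference of two elements of $S'$ in exactly one way. Its order is at least $3$. The rows $x$ and $x+\delta$ have an inner product of modulus $1$, so the squared distance from one to the span of the other is $8/3$. List the rows along the progressions with difference $\delta$. At most $|\Lambda|/3+o(|\Lambda|)$ of them begin a progression. The Gram determinant is therefore at most $(3\cdot(8/3)^2)^{|\Lambda|/3+o(|\Lambda|)}$, and
\[e^{h(\Omega)}\le(64/3)^{1/6}<1.67<\beta_4.\]

If there is no such $\delta$, then either all differences in $S'$ have order $2$, or $S'$ is a progression whose difference has order $3$ or $4$. Put $0\in S'$. Then $S'$ generates a group $K$ of order $3$ or $4$. Order $3$ is excluded by Example \ref{ex:three}. For order $4$, each coset of $K$ has nine $S'$-permutations, the number of derangements of four letters. So $e^{h(\Omega)}\le9^{1/4}$.

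In $G_i$ the step $s$ permutes the $n_i/4$ cosets of $K$ cyclically. Count the permutations that use it once from each coset. Given the entry point $y$ of a coset, the three exits $x$ with $y-x\in S'$ allow nine fillings in all. The fourth exit allows at least one, and indeed every exit does. Hence $\Pi\ge10^{n_i/4-1}$, and $e^h\ge10^{1/4}$.
\end{proof}

\begin{lemma}\label{lem:pos}
If every $p_s$ is positive, then $h(\Omega)<h$.
\end{lemma}
\begin{proof}
We take the two cases of Lemma \ref{lem:layer} in turn.

Suppose $S_0=\{0,u\}$. Each layer offers $t$ path lengths and $r-2$ jumps, where $r-2\le t$. Thus $e^{h(\Omega)}\le((r-2)t)^{1/t}$. For $t\ge4$ this is at most $(4r-8)^{1/4}$, which is less than $\beta_r$; the closest case is $8^{1/4}<1.682$. If $t\le3$ and $r=4$, then $S$ is a parallelogram.

There remains $t=3$, $r=5$, where $e^{h(\Omega)}\le9^{1/3}$ and the jumps form a full coset of $T$. In each of the $n_i/3$ cosets of $T$ in $G_i$, choose one point and one of the steps $0,u$ for it. The other two points can be sent to the two unused points of the next coset in two ways. So $e^h\ge12^{1/3}$.

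Suppose $S_0=\{0\}$. Then $\sigma$ is determined by its sequence of jumps and one entry point. Hence $e^{h(\Omega)}\le z^{-1/t}$, where $z$ is the positive root of
\[\sum_{s\in S\setminus\{0\}}z^{\pi(s)}=1.\]
Always $z\ge1/(r-1)$, and $z>1/2$ if $t=1$. These bounds give $z^{-1/t}<\beta_r$ when $r\ge5$ or $t\ge3$. If $r=4$ and $t=2$, at most two jumps have $\pi(s)=1$. Then $2z+z^2\ge1$, and $z^{-1/2}<1.56$.

Finally let $r=4$ and $\Gamma=\Z$. At $z_0=1/\beta_4=16/27$ we have $z_0+z_0^3+z_0^4<1$ and $z_0+z_0^2+z_0^6<1$. So $z>z_0$ unless $S=\{0,1,2,q\}$ with $q\le5$. The case $q=3$ is a parallelogram. For $q=4,5$, translate $S$ to $\{-2,-1,0,q-2\}$ and build permutations of $\Z_{n_i}$ by concatenating blocks with the following step sequences:
\begin{align*}
q=4:&\quad(0),\ (2,-1,-1),\ (2,0,-2),\ (2,2,-2,-2);\\
q=5:&\quad(0),\ (3,-1,-1,-1),\ (3,-1,0,-2),\ (3,0,-2,-1),\ (3,3,-2,-2,-2).
\end{align*}
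Each block is an indecomposable permutation of an interval, so different concatenations give different permutations. Therefore $e^h\ge1/y$, where $y>0$ and $y+(q-2)y^{q-1}+y^q=1$.

Compare this with $z+z^2+z^q=1$. We have $z>1/2$ for $q=4$, and $z>0.58>3^{-1/2}$ for $q=5$. In both cases $(q-2)z^{q-1}>z^2$, so $y<z$ and $h>h(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
Lemmas \ref{lem:zero} and \ref{lem:pos} give $h(\Omega)<h$. By Lemma \ref{lem:box}, no sequence satisfies \eqref{eq:bad}. This supplies a constant for $r=4,5,6$, and the other values of $r$ were treated at the start of Section \ref{sec:limit}.
\end{proof}

\section{Vanishing coefficients}\label{sec:van}

The monomials below are of the kind studied by Malenfant \cite{mal}, whose vanishing criterion is used in \cite{cmms}. What we add is a choice, for every $n$ that is not a prime power, in which two of the indices coincide.

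\begin{proof}[Proof of Theorem \ref{th:van}]
Sufficiency follows from Hall's theorem with Theorem \ref{th:main}(a), and from the theorem of Thomas. For necessity, let $n$ not be a prime power. It is enough to find an admissible monomial with coefficient zero in $x_0,x_1$ and two other variables.

Set $x_0=1$ and let $\omega$ be a primitive $n$th root of unity. From $\Phi=\prod_{j=0}^{n-1}(1+\sum_{s\ne0}x_s\omega^{js})$ we get the formal expansion
\[\log\Phi=\sum_e\lambda(e)x^e,\qquad\lambda(e)=(-1)^{|e|-1}\,n\,\frac{(|e|-1)!}{\prod_se_s!},\]
where $e$ runs over the nonempty multisets of nonzero residues that have sum zero.

By the Chinese remainder theorem there is an $a$ with $1\le a\le n-2$ and $n\mid a(a+1)$. Replacing $a$ by $n-1-a$ if necessary, we have $2\le a<n/2$. Put $b=a(a+1)/n$, so that $1\le b<a$, and note that $n$ is even if $b$ is odd. Define
\[(i,j)=\begin{cases}(a-b/2,\ n+b-a-1)&\text{if $b$ is even},\\ ((n+b-1)/2,\ a-b)&\text{if $b$ is odd}.\end{cases}\]
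Then $1\le i,j\le n-2$ and $2i+j\equiv a-1\pmod n$. Exactly one of $i,j$ is less than $a$; call it $f$.

Let $e$ consist of $a-1$ copies of $1$, two copies of $-i$ and one copy of $-j$. It has sum zero and size $a+2\le n$, and
\[\lambda(e)=(-1)^{a+1}n^2b/2.\]
In a splitting of $e$ into two or more parts with sum zero, every part contains $-i$ or $-j$, and some part contains only one of these three entries. Such a part must be $e'$, consisting of $-f$ and $f$ copies of $1$. Three parts would require both $i<a$ and $j<a$. So the only splitting is into $e'$ and its complement $e''$.

In both cases $\lambda(e')=(-1)^fn$ and $\lambda(e'')=(-1)^{a-f}nb/2$. The coefficient of $x^e$ in $\Phi$ is therefore $\lambda(e)+\lambda(e')\lambda(e'')=0$.
\end{proof}

\begin{exmp}
For $n=10$ we have $a=4$, $b=2$ and $(i,j)=(3,7)$. The admissible monomial $x_0^4x_1^3x_3x_7^2$ has coefficient $-100+100=0$.
\end{exmp}

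\end{document}
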